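\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\title{A short proof of eventual regularization for the fractional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\maketitle

\begin{abstract}
We show, by one application of the maximum principle to an explicit barrier, that vanishing viscosity solutions of the supercritical fractional Burgers equation with $L^2$ data are H\"older continuous after a finite time.
\end{abstract}

\section{Introduction}
This note concerns the equation
\begin{equation}\label{e:burgers}
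\theta_t+\theta\,\theta_x+(-\lap)^s\theta=0\quad\text{in }\R\times(0,\infty),\qquad \theta(\cdot,0)=\theta_0\in L^2(\R).
\end{equation}

Smooth solutions stay smooth when $s\geq 1/2$, and they can form shocks when $s<1/2$; see \cite{ADV,KNS,DDL}. Chan, Czubak and Silvestre \cite{CCS} proved that for $s$ slightly below $1/2$ the shocks do not last: after a time determined by $\norm{\theta_0}_{L^2}$, the solution is H\"older continuous. They combine an $L^\infty$ decay estimate, an oscillation lemma and an iteration over scales, in the spirit of the work of Silvestre \cite{S} on the quasi-geostrophic equation.

Shorter arguments, valid for every $s>0$, have been found since then for bounded periodic data. Kiselev \cite{K} treated both the Burgers and the quasi-geostrophic equation by the method of Kiselev, Nazarov and Volberg \cite{KNV}. His modulus of continuity is made of three pieces and has a jump at the origin that closes in finite time. It is checked range by range against the integral bound for the dissipation from \cite{KNV}. For the quasi-geostrophic equation, Coti Zelati and Vicol \cite{CZV} instead estimate a weighted finite difference, using the nonlinear lower bounds of Constantin and Vicol \cite{CV}. Caselli \cite{Ca} recently shortened the derivation of such bounds in the critical case by means of an extension formula. All these arguments start from a bound in $L^\infty$.

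Here we prove directly that a rescaled solution $u$ satisfies
\[
u(x,t)-u(y,t)\leq a(t)+|x-y|^\alpha ,
\]
where $a$ is a power of a cotangent, which falls from $+\infty$ to $0$ in finite time. Two things make the proof short. First, the dissipation at a contact point is estimated by adding two consecutive increments of length $h$ and using $(2h)^\alpha<2h^\alpha$. This takes one line and replaces the kernel computations of \cite{KNV,K,CZV}. Second, the barrier starts at infinity and the $L^2$ norm enters the same estimate, so no separate $L^\infty$ theory is needed. There is no iteration, and the barrier is given by one formula at all distances.

The closest earlier proof is Kiselev's, and the idea of a modulus whose jump closes in finite time is his. Comparing a solution at two points goes back to Ishii and Lions \cite{IL} in the elliptic theory (see \cite{BCI} for nonlocal equations), and to \cite{KNV,KNS} for active scalars. The use of the $L^2$ norm to bound $(-\lap)^s$ from below at a maximum is borrowed from the decay estimate in \cite{CCS}; see also \cite{CV}. No result from these papers is used in the proof.

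Our main result is the following. Solutions are understood as vanishing viscosity limits, as in \cite{CCS}.

\begin{thm}\label{t:main}
For every $\alpha\in(0,1)$ there is a constant $C$, depending only on $\alpha$, with the following property. If $\frac{1-\alpha}{2}\leq s\leq\frac12$ and $\theta$ is a solution of \eqref{e:burgers}, then
\[
\theta(\cdot,t)\in C^\alpha(\R)\quad\text{and}\quad[\theta(\cdot,t)]_\alpha\leq C\qquad\text{for all }t>T^*:=C\big(1+\norm{\theta_0}_{L^2}^2\big).
\]
\end{thm}

\begin{remark}
The main theorem of \cite{CCS} asserts this regularity for some universal $\alpha\in(0,\frac12)$. It follows by taking, say, $\alpha=\frac14$. As in \cite{K}, the freedom in $\alpha$ lets us reach every $s\in(0,\frac12)$.
\end{remark}

\medskip
\noindent Notation: \\
$[f]_\alpha=\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\alpha$.\\
$(-\lap)^sf(x)=C_s\,\mathrm{p.v.}\!\int_\R\frac{f(x)-f(x+z)}{|z|^{1+2s}}\dd z$, where $C_s>0$ is continuous in $s\in(0,1)$.\\
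We fix $\alpha$ and $s$ as in Theorem \ref{t:main} and set
\[
\beta=1-\alpha,\qquad \delta=\frac{2-2^\alpha}{3}\min_{\beta/2\leq\sigma\leq1/2}C_\sigma,\qquad M=\frac{\delta}{\alpha},\qquad T=\frac{\pi}{2\beta\delta}.
\]
These four constants depend only on $\alpha$, and $\beta\leq2s\leq1$.

\section{Preliminaries}

\subsection{Vanishing viscosity solutions}
A \emph{solution} of \eqref{e:burgers} is a weak solution which is the limit in the sense of distributions, along some sequence $\eps\to0^+$, of the solutions $\theta^\eps$ of
\begin{equation}\label{e:viscous}
\theta^\eps_t+\theta^\eps\theta^\eps_x+(-\lap)^s\theta^\eps=\eps\theta^\eps_{xx},\qquad\theta^\eps(\cdot,0)=\theta_0 .
\end{equation}
We need only the standard facts about \eqref{e:viscous}, and include their proof for completeness.

\begin{lemma}\label{l:viscous}
Problem \eqref{e:viscous} has a unique mild solution $\theta^\eps\in C([0,\infty);L^2)$. It belongs to $C^1((0,\infty);H^k)$ for every $k$, and $\norm{\theta^\eps(\cdot,t)}_{L^2}\leq\norm{\theta_0}_{L^2}$.
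\end{lemma}

\begin{proof}
Let $S(t)$ be the Fourier multiplier $e^{-t(|\xi|^{2s}+\eps\xi^2)}$. For $\sigma\geq0$, the Cauchy--Schwarz inequality gives $(1+|\xi|)^\sigma|\widehat{fg}(\xi)|\leq C\norm{f}_{H^\sigma}\norm{g}_{H^\sigma}$. Hence, by Plancherel's theorem,
\[
\norm{\partial_xS(t)(fg)}_{H^{\sigma+1/4}}\leq C(\eps,\sigma)\,t^{-7/8}\norm{f}_{H^\sigma}\norm{g}_{H^\sigma},\qquad0<t\leq1 .
\]
With $\sigma=0$, this shows that the Duhamel map
\[
v\mapsto S(t)\theta_0-\frac12\int_0^t\partial_xS(t-\tau)\big(v(\tau)^2\big)\dd\tau
\]
is a contraction on a ball of $C([0,t_1];L^2)$, where $t_1$ depends only on $\eps$ and an upper bound for $\norm{\theta_0}_{L^2}$. This gives local existence and uniqueness. Applied to the Duhamel formula starting from a positive time, the same estimate upgrades $C((0,t_1];H^\sigma)$ to $C((0,t_1];H^{\sigma+1/4})$. So $\theta^\eps$ is continuous with values in every $H^k$ for $t>0$, and by the equation so is $\theta^\eps_t$. Multiplying the equation by $\theta^\eps$ and integrating shows that the $L^2$ norm does not increase. The solution is therefore global.
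\end{proof}

For each test function $\varphi$, the equation and the $L^2$ bound show that $t\mapsto\int\theta^\eps(x,t)\varphi(x)\dd x$ is Lipschitz, uniformly in $\eps\leq1$. Thus, along the sequence defining $\theta$,
\begin{equation}\label{e:weak}
\theta^\eps(\cdot,t)\rightharpoonup\theta(\cdot,t)\quad\text{weakly in $L^2$, for every $t\geq0$},
\end{equation}
where $\theta$ is identified with its weakly continuous representative.

\subsection{Scaling}
For $\lambda,\tau>0$, the function
\begin{equation}\label{e:scaling}
u(x,t)=M^{-1}\lambda^{2s-1}\,\theta^\eps(\lambda x,\tau+\lambda^{2s}t)
\end{equation}
belongs to $C^1([0,T];H^3)$ and solves
\begin{equation}\label{e:u}
u_t+Muu_x+(-\lap)^su=\nu u_{xx}
\end{equation}
with $\nu=\eps\lambda^{2s-2}$. Moreover,
\begin{equation}\label{e:norms}
\norm{u(\cdot,t)}_{L^2}\leq M^{-1}\lambda^{2s-3/2}\norm{\theta_0}_{L^2}.
\end{equation}
We can therefore make the $L^2$ norm small by taking $\lambda$ large.

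\section{The dissipation lemma}

\begin{lemma}\label{l:dissipation}
Let $a>0$ and let $u\in H^3(\R)$ satisfy $\norm{u}_{L^2}\leq\frac13$. Suppose that
\begin{equation}\label{e:modulus}
u(p)-u(q)\leq a+|p-q|^\alpha\qquad\text{for all }p,q\in\R,
\end{equation}
with equality at $(p,q)=(x,y)$. Set $h=|x-y|$, $m=a+h^\alpha$ and $r=\min(h,m^{-2})$. Then $0<r\leq\min(m,1/m)$ and
\[
(-\lap)^su(x)-(-\lap)^su(y)\geq3\delta\,m\,r^{-\beta}.
\]
\end{lemma}

\begin{proof}
Since $a>0$, we have $h>0$. If $m\leq1$, then $h\leq1$ and $r\leq h\leq h^\alpha\leq m$. If $m\geq1$, then $r\leq m^{-2}\leq1/m$. In both cases $r\leq\min(m,1/m)\leq1$.

The function $g(z)=m-u(x+z)+u(y+z)$ is nonnegative by \eqref{e:modulus}. We claim that
\begin{equation}\label{e:average}
\int_{-r}^rg(z)\dd z\geq(2-2^\alpha)\,mr .
\end{equation}
If $r=h$, put $d=x-y$. Two terms cancel in the following sum, and \eqref{e:modulus} at distance $2h$ gives
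\[
g(z)+g(z-d)=2m-\big(u(x+z)-u(y+z-d)\big)\geq2m-a-(2h)^\alpha\geq(2-2^\alpha)m .
\]
Integrating over the interval between $0$ and $d$ yields \eqref{e:average}. If $r=m^{-2}$, then $\sqrt r=mr$, and the Cauchy--Schwarz inequality gives
\[
\int_{-r}^rg(z)\dd z\geq2mr-2\sqrt{2r}\norm{u}_{L^2}\geq mr,
\]
so \eqref{e:average} holds again. Finally, since $u(x)-u(y)=m$ and $g\geq0$,
\[
(-\lap)^su(x)-(-\lap)^su(y)=C_s\int_\R\frac{g(z)}{|z|^{1+2s}}\dd z\geq\frac{C_s}{r^{1+2s}}\int_{-r}^rg(z)\dd z\geq3\delta\,m\,r^{-2s}.
\]
The lemma follows because $r\leq1$ and $2s\geq\beta$.
\end{proof}

\section{Proof of the main result}
Let $a(t)=\big(\cot(\beta\delta t)\big)^{1/\beta}$. This function decreases from $+\infty$ to $0$ on $(0,T]$, and on $(0,T)$ it solves
\begin{equation}\label{e:ode}
a'=-\delta\big(a^{1-\beta}+a^{1+\beta}\big).
\end{equation}

\begin{thm}\label{t:barrier}
Let $u\in C^1([0,T];H^3)$ solve \eqref{e:u} with $\nu\geq0$, and assume that $\norm{u(\cdot,t)}_{L^2}\leq\frac13$ for all $t$. Then $[u(\cdot,T)]_\alpha\leq1$.
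\end{thm}

\begin{proof}
By continuity, it suffices to show that
\[
w(x,y,t)=u(x,t)-u(y,t)-|x-y|^\alpha-a(t)
\]
is negative for $0<t<T$. Suppose not. Then for some $t_1<T$ the set $K$ of points of $\R^2\times(0,t_1]$ where $w\geq0$ is nonempty.

The set $K$ is compact. Indeed, since $u\in C([0,T];H^1)$, it is bounded and tends to zero as $|x|\to\infty$, uniformly in $t$. On $K$, the inequality $a(t)+|x-y|^\alpha\leq2\sup|u|$ keeps $t$ away from $0$ and $|x-y|$ bounded. The inequality $u(x,t)-u(y,t)\geq a(t_1)>0$ then keeps $x$ and $y$ bounded.

Take $(x,y,t)\in K$ with the least $t$. Then $w<0$ at earlier times, so $w(\cdot,\cdot,t)\leq0$ and $w(x,y,t)=0$. Thus Lemma \ref{l:dissipation} applies to $u(\cdot,t)$ with $a=a(t)$. Let $h,m,r$ be as in that lemma. At $(x,y,t)$ we have $w_t\geq0$, $w_x=w_y=0$ and $(\partial_x+\partial_y)^2w\leq0$. Omitting $t$ from the notation, these read
\[
a'\leq u_t(x)-u_t(y),\qquad u_x(x)=u_x(y)=\pm\alpha h^{-\beta},\qquad u_{xx}(x)\leq u_{xx}(y).
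\]
Since $u(x)-u(y)=m$ and $r\leq h$, the transport terms satisfy
\[
M\,|u(x)u_x(x)-u(y)u_x(y)|=\delta\,m\,h^{-\beta}\leq\delta\,m\,r^{-\beta}.
\]
Subtract \eqref{e:u} at $y$ from \eqref{e:u} at $x$. Using Lemma \ref{l:dissipation}, then $r\leq\min(m,1/m)$, and then $m>a$, we obtain
\[
a'\leq\delta mr^{-\beta}-3\delta mr^{-\beta}\leq-\delta\big(m^{1-\beta}+m^{1+\beta}\big)<-\delta\big(a^{1-\beta}+a^{1+\beta}\big).
\]
This contradicts \eqref{e:ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define $\lambda\geq1$ by $\lambda^{2s}=1+9M^{-2}\norm{\theta_0}_{L^2}^2$. Given $t>\lambda^{2s}T$, let $u$ be the function \eqref{e:scaling} with $\tau=t-\lambda^{2s}T$. Since $2s-\frac32\leq-s$, \eqref{e:norms} bounds its $L^2$ norm by $M^{-1}\lambda^{-s}\norm{\theta_0}_{L^2}\leq\frac13$. Theorem \ref{t:barrier} now gives
\[
[\theta^\eps(\cdot,t)]_\alpha=M\lambda^{\beta-2s}\,[u(\cdot,T)]_\alpha\leq M
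\]
for every $\eps>0$. The set $\{f\in L^2:[f]_\alpha\leq M\}$ is closed and convex, hence weakly closed. By \eqref{e:weak} it contains $\theta(\cdot,t)$. Averaging over $[x,x+1]$ also gives $|\theta(x,t)|\leq M+\norm{\theta_0}_{L^2}$, so $\theta(\cdot,t)\in C^\alpha(\R)$. The theorem follows with $C=\max(M,T,9T/M^2)$.
\end{proof}

\begin{remark}
The last proof gives $\theta(\cdot,t)\in C^\alpha$ for $t>\lambda^{2s}T$ whenever the right side of \eqref{e:norms} is at most $\frac13$. So it is enough to wait until the time
\[
T\,\big(3\alpha\norm{\theta_0}_{L^2}/\delta\big)^{\frac{4s}{3-4s}} .
\]
For $\alpha\leq\frac12$, the constants $T$ and $1/\delta$ are universally bounded and the exponent is at least $\frac12$. With the choice $\alpha=1-2s$, the waiting time therefore tends to zero as $s\to\frac12^-$. This behavior is pointed out in the introduction of \cite{CCS}, and its analogue for the quasi-geostrophic equation is proved in \cite{CZV}.
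\end{remark}

\end{document}
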